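\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\1}{\mathsf{1}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\vac}{v_{\varnothing}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\DR}{\mathsf{DR}}

\begin{document}

\title[A no-ghost theorem]{A no-ghost theorem for the relative Gromov--Witten theory of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gromov--Witten invariants of a threefold relative to a surface $S$ form a vector in the Fock space of $H^*(S)$. Let $S$ be an anticanonical K3 surface on which the ambient divisors span a space of dimension $\rho$. We prove that, in every genus and curve class, this vector lies in the tensor product of the Fock space of $\rho$ bosons with the Virasoro vacuum module of central charge $24-\rho$. A similar result holds for regular surfaces with $p_g>0$.

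It follows that the partition function of a Calabi--Yau threefold with a Tyurin degeneration is a scalar product in a Heisenberg--Virasoro module. For the quintic, the $24$ bosons of the degeneration formula are replaced by one boson and a Virasoro algebra of central charge $23$. If $\rho=1$ the scalar product is positive definite. We obtain reflection positivity, in all base degrees, for the K3-fibered Calabi--Yau threefolds which are doubles of Fano threefolds of Picard rank one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
Oberdieck and Pixton \cite{OP} proved that curves on the product of a K3 surface and an elliptic curve, in classes primitive on the K3 factor, are counted by the Igusa cusp form. They raised the problem of understanding non-trivial K3 fibrations beyond the fiber classes \cite[Sec.~0.7]{OP}.

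The basic tool for such classes is to cut the threefold along a K3 surface. The same tool applies to many Calabi--Yau threefolds without a fibration, the quintic among them. Each half determines a vector in a Fock space of $24$ bosons, and the partition function is the scalar product of the two vectors. This Fock space is very large and its scalar product is indefinite.

We show here that geometry uses only a small part of it.
\begin{itemize}
\item[(i)] The vanishing cohomology, the unit and the point class enter only through a single Virasoro algebra (Section~\ref{sec:vir}).
\item[(ii)] If the ambient divisors restrict to multiples of one class, no vectors of negative norm survive (Section~\ref{sec:pos}).
\end{itemize}
No assumption is made on the genus, on the curve class, or on the degree of the K3 surface.

Our motivation for (ii) was the prediction of Katz, Klemm and Vafa \cite{KKV} that curve counts on Calabi--Yau threefolds reproduce the entropy of black holes. We do not prove that prediction. The step which is missing is described in Section~\ref{sec:comments}.

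\subsection{Relative states}\label{sec:states}
Cohomology is taken with rational coefficients. Let $Y$ be a non-singular projective threefold and let
\[ \iota: S\hookrightarrow Y \]
be a non-singular connected surface with $b_1(S)=0$ and $p_g(S)>0$. We write $\1,\pt\in H^*(S)$ for the unit and the point class, and $\{\gamma_i\}$, $\{\gamma^i\}$ for dual homogeneous bases of $H^*(S)$.

The Fock space $\CF$ is generated from a vacuum vector $\vac$ by operators $p_a(\gamma)$, where $a\in\BZ\setminus\{0\}$ and $\gamma\in H^*(S)$, subject to
\[ [p_a(\gamma),p_b(\gamma')]=a\,\delta_{a+b,0}\int_S\gamma\gamma',
\qquad p_a(\gamma)\vac=0 \ \text{ for } a>0. \]
The \emph{gluing form} is the symmetric bilinear form on $\CF$ for which $\langle\vac,\vac\rangle=1$ and $p_a(\gamma)$ is adjoint to $p_{-a}(\gamma)$. A monomial $\prod_j p_{-a_j}(\eta_j)\vac$ has \emph{level} $\sum_j a_j$ and \emph{weight} $\sum_j(\deg\eta_j-1)$, where $\deg$ is half the cohomological degree.

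Fix $\beta\in H_2(Y,\BZ)$ and a possibly empty product of descendents
\[ \I=\tau_{m_1}(\delta_1)\cdots\tau_{m_n}(\delta_n),\qquad \delta_j\in H^{>0}(Y)\ \text{homogeneous}. \]
For positive integers $a_1,\dots,a_\ell$ with sum $S\cdot\beta$, let
\[
\big\langle\, \I\,\big|\,(a_1,\eta_1),\dots,(a_\ell,\eta_\ell)\big\rangle_\beta
=\sum_{g\in\BZ}u^{2g-2+\ell}\int_{[\Mbar^\bullet_{g,n}(Y/S,\beta,a)]^{\vir}}
\prod_{j=1}^n\psi_j^{m_j}\ev_j^*(\delta_j)\prod_{j=1}^{\ell}\ev_{\mathrm{rel},j}^*(\eta_j).
\]
Here $\Mbar^\bullet$ is the space of relative stable maps \cite{Li1} with ordered contact points. The domain may be disconnected, but contracted connected components without markings are excluded. The \emph{relative state}
\[
\Psi_\beta(Y,\I)=\sum_{\ell}\frac{1}{\ell!}\sum_{a,\,i}
\big\langle\, \I\,\big|\,(a_1,\gamma_{i_1}),\dots,(a_\ell,\gamma_{i_\ell})\big\rangle_\beta
\prod_{j=1}^{\ell}p_{-a_j}(\gamma^{i_j})\,\vac
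\]
lies in $\CF\otimes\BQ((u))$ and has level $S\cdot\beta$. The virtual dimension is $-(K_Y+S)\cdot\beta+n+\ell$, so the state has weight
\begin{equation}\label{weight}
w=(K_Y+S)\cdot\beta+\sum_{j}(m_j+\deg\delta_j-1).
\end{equation}
We omit $\I$ from the notation when it is empty, and we usually omit the extension of scalars to $\BQ((u))$.

\subsection{The Virasoro algebra}\label{sec:vir}
We call a subspace $T\subset H^2(S)$ \emph{admissible} if
\begin{itemize}
\item[(a)] $\dim T\geq 2$ and the intersection form is non-degenerate on $T$,
\item[(b)] $\iota_*T=0$,
\item[(c)] $T$ is orthogonal to all components of some divisor $D\in|K_S|$.
\end{itemize}
If $H^{2,0}(Y)=0$, the transcendental cohomology of $S$ is admissible. Fix an admissible $T$ and set
\[ \Lambda=T^\perp\subset H^2(S),\qquad W=H^0(S)\oplus T\oplus H^4(S),\qquad \rho=\dim\Lambda,\qquad c=\dim W. \]
Then $\CF=\CF(\Lambda)\otimes\CF(W)$.

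We rescale the operators attached to $\1$ and $\pt$:
\begin{equation}\label{rescale}
b_a(\1)=\frac1a\,p_a(\1),\qquad b_a(\alpha)=p_a(\alpha)\ \ (\alpha\in T),\qquad b_a(\pt)=a\,p_a(\pt).
\end{equation}
Put $b_0=0$. Then $[b_a(v),b_{a'}(v')]=a\,\delta_{a+a',0}\,(v,v')$, where $(\cdot,\cdot)$ is the Mukai pairing on $W$. This is the intersection form on $T$, extended by $(\1,\pt)=-1$. For bases $\{w_i\},\{w^i\}$ of $W$ which are dual under the Mukai pairing, the normally ordered sums
\[ L_n=\frac12\sum_{a\in\BZ}\sum_i :\! b_a(w_i)\,b_{n-a}(w^i)\!: \]
satisfy the Virasoro relations with central charge $c$.

For a partition $\nu=(\nu_1\geq\dots\geq\nu_r\geq 2)$ we write $L_{-\nu}=L_{-\nu_1}\cdots L_{-\nu_r}$. For an integer $w\geq 0$ define
\[ \CV_w=\operatorname{Span}\big\{\,p_{-a_1}(\pt)\cdots p_{-a_w}(\pt)\,L_{-\nu}\,\vac\,\big\}\subset\CF(W), \]
and let $\CV_w=0$ for all other $w$. The space $\CV_0$ is the vacuum module of the Virasoro algebra. Our main result is the following.

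\begin{thm}\label{thm:main}
For every $\beta$ and $\I$, with $w$ given by \eqref{weight},
\[ \Psi_\beta(Y,\I)\ \in\ \CF(\Lambda)\otimes\CV_w. \]
\end{thm}

The case of a K3 surface is the most important one.

\begin{cor}\label{cor:K3}
Let $S\in|-K_Y|$ be a K3 surface and let $\Lambda$ be the image of $H^2(Y)$ in $H^2(S)$. Then for every $\beta$
\[ \Psi_\beta(Y)\ \in\ \CF(\Lambda)\otimes\CV_0, \]
where $\CV_0$ is the Virasoro vacuum module of central charge $24-\rho$.
\end{cor}

The graded dimensions of $\CF$ and of $\CF(\Lambda)\otimes\CV_0$ are
\[ \prod_{n\geq1}\frac{1}{(1-x^n)^{24}}\qquad\text{and}\qquad(1-x)\prod_{n\geq1}\frac{1}{(1-x^n)^{\rho+1}} \]
respectively. Theorem~\ref{thm:main} has content even for invariants without insertions from $T$. Some of the resulting relations are checked against classical counts in Section~\ref{sec:examples}.

\subsection{Degenerations}
Let $\CX$ be a non-singular variety, projective over a curve, with a non-singular fiber $X$ and a fiber
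\[ Y_1\cup_S Y_2 \]
consisting of two non-singular threefolds meeting transversally along $S$. Assume $T$ is admissible for both $Y_1$ and $Y_2$. Let $\I$ be a product of descendents of classes in $H^{>0}(\CX)$. For $\beta\in H_2(\CX,\BZ)$ let $\Z_\beta(X,\I)$ be the disconnected Gromov--Witten series of $X$, with genus weight $u^{2g-2}$, summed over all classes which map to $\beta$. Li's degeneration formula \cite{Li2} reads
\begin{equation}\label{degen}
\Z_\beta(X,\I)=\sum_{\beta=\beta_1+\beta_2}\ \sum_{\I=\pm\I_1\I_2}\pm\,\big\langle\Psi_{\beta_1}(Y_1,\I_1),\Psi_{\beta_2}(Y_2,\I_2)\big\rangle,
\end{equation}
where the signs come from reordering odd classes.

Let $G_{\nu\nu'}(c)$ be the Gram matrix of the vectors $L_{-\nu}\vac$ under the form for which $\vac$ has norm $1$ and $L_n$ is adjoint to $L_{-n}$. Its entries are universal polynomials in $c$.

\begin{thm}\label{thm:degen}
Only pairs of states of weight zero contribute to \eqref{degen}. Such states have unique expansions $\Psi_i=\sum_\nu\phi_{i,\nu}\otimes L_{-\nu}\vac$ with $\phi_{i,\nu}\in\CF(\Lambda)$, and
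\[ \langle\Psi_1,\Psi_2\rangle=\sum_{\nu,\nu'}G_{\nu\nu'}(c)\,\langle\phi_{1,\nu},\phi_{2,\nu'}\rangle. \]
The $\phi_{i,\nu}$ are given by universal linear formulas, independent of $T$, in the invariants whose relative insertions lie in $H^0(S)\oplus\Lambda\oplus H^4(S)$.
\end{thm}

In a Tyurin degeneration \cite{Ty} of a Calabi--Yau threefold, $S$ is an anticanonical K3 surface in both components. We may take for $\Lambda$ the span of the images of $H^2(Y_1)$ and $H^2(Y_2)$. The quintic degenerates to the union of a quartic threefold and a blow-up of $\BP^3$, with $\rho=1$ and $c=23$.

\subsection{Positivity}\label{sec:pos}
Assume $\rho=1$, so that $\Lambda$ is spanned by an ample class $h$. We order the field $\BQ((u))$ by the sign of the lowest coefficient.

\begin{thm}\label{thm:pos}
If $\rho=1$, the gluing form is positive definite on $\CF(\Lambda)\otimes\CV_0$. Hence relative states of weight zero satisfy
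\[ \langle\Psi_1,\Psi_2\rangle^2\ \leq\ \langle\Psi_1,\Psi_1\rangle\,\langle\Psi_2,\Psi_2\rangle, \]
and a state $\Psi=\Psi_\beta(Y,\I)$ of weight zero and level $k$ satisfies
\[ \langle\Psi,\Psi\rangle\ \geq\ \frac{\big\langle\,\I\,|\,(1,h),\dots,(1,h)\big\rangle_\beta^{\,2}}{k!\,(h\cdot h)^k}. \]
\end{thm}

Let $F$ be a non-singular Fano threefold of Picard rank $1$ with $-K_F$ very ample. A non-singular anticanonical divisor
\[ X\subset F\times\BP^1 \]
is a Calabi--Yau threefold fibered in K3 surfaces, which we call the \emph{double} of $F$. Let $\Z_{d,k}(X)$ be its Gromov--Witten series in degree $d$ over $F$ and degree $k$ over $\BP^1$. Let $Y\subset F\times\BP^1$ be the total space of a general anticanonical pencil on $F$, taken relative to a non-singular fiber $S$.

\begin{cor}\label{cor:double}
Let $e_1,\dots,e_N$ be an orthogonal basis of the level $k$ part of $\CF(\Lambda)\otimes\CV_0$. Then $\langle e_i,e_i\rangle>0$ for all $i$, and
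\[ \sum_{d\geq0}\Z_{d,k}(X)\,q^d\ =\ \sum_{i=1}^N\frac{1}{\langle e_i,e_i\rangle}\Big(\sum_{d\geq0}\big\langle e_i,\Psi_{(d,k)}(Y)\big\rangle\,q^d\Big)^2. \]
\end{cor}

\subsection{Hilbert schemes}
The algebraic half of our argument has a consequence for Hilbert schemes of points. Let $S$ be a non-singular projective surface with $b_1(S)=0$, and let $T\subset K_S^\perp$ satisfy (a). We identify $\bigoplus_kH^*(S^{[k]})$ with a Fock space by means of the Nakajima operators. Their commutator is given by the form $-\int_S$, so we define $\CV_w$ using this form and using $-\1$ in place of $\1$. Let $\mathcal{Z}\subset S^{[k]}\times S$ be the universal subscheme.

\begin{thm}\label{thm:hilb}
The classes in $H^{2k+2w}(S^{[k]})$ which are annihilated by cup product with
\[ \pi_{1*}\big(\operatorname{ch}_m(\CO_{\mathcal{Z}})\cdot\pi_2^*\alpha\big)\qquad\text{for all } m\geq2,\ \alpha\in T \]
form exactly the level $k$ part of $\CF(\Lambda)\otimes\CV_w$.
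\end{thm}

\subsection{Comments}\label{sec:comments}
1) The picture of a Calabi--Yau threefold as two halves glued along a K3 surface is due to Donaldson and Thomas \cite{DT} and Tyurin \cite{Ty}. Maulik and Pandharipande \cite{MP} used descendents of classes supported on the divisor to reconstruct relative from absolute invariants. We insert the same descendents, for classes which push forward to zero. Arg\"uz, Bousseau, Pandharipande and Zvonkine \cite{ABPZ} control vanishing cohomology by monodromy. Monodromy preserves degrees, so it does not relate $T$ to $\1$ and $\pt$, and it is not used here.

2) Maulik and Negu\c{t} \cite{MN} use a Heisenberg--Virasoro algebra to study tautological classes on Hilbert schemes of K3 surfaces. There $\1$ and $\pt$ belong to the Heisenberg factor, whereas here they are absorbed by the Virasoro algebra. The powers of $a$ in \eqref{rescale} appear in Oberdieck's formulas for the Looijenga--Lunts--Verbitsky algebra \cite{O}. Our $L_n$ act on contact conditions. They should be distinguished from Virasoro operators on descendent potentials, for which see \cite{GWY} in the relative case.

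3) The operators $Q_m(\alpha)$ of Section~\ref{sec:ward} are polynomial analogues of the operators of Del Giudice, Di Vecchia and Fubini \cite{DDF}. The title refers to the no-ghost theorem of string theory \cite{GT}, which we do not use.

4) The prediction of \cite{KKV} implies that BPS indices of degree $d$ reach size $\exp(Cd^{3/2})$ for some $C>0$; see \cite{AKP} for recent numerical work. A lower bound requires control of cancellations. In Corollary~\ref{cor:double} we have
\[ \Z_{d,k}(X)=\sum_{d_1+d_2=d}\big\langle\Psi_{(d_1,k)}(Y),\Psi_{(d_2,k)}(Y)\big\rangle. \]
Theorem~\ref{thm:pos} shows that the term with $d_1=d_2$ is a sum of squares. We cannot exclude cancellation between different terms, so no growth estimate for $X$ follows. We also make no claim about convergence or modularity in $q$.

\subsection{Plan of the paper}
In Section~\ref{sec:ward} we construct operators which annihilate every relative state. In Section~\ref{sec:kernel} we determine their common kernel. The results above are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:examples} contains two examples.

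\section{Descendents of vanishing classes}\label{sec:ward}

\subsection{Overview}
For $\alpha\in T$ consider the fields
\[ J_\alpha(x)=\sum_{a\neq0}p_a(\alpha)x^{-a},\qquad P(x)=\sum_{a\neq0}p_a(\pt)x^{-a}, \]
and for $m\geq0$ the constant term
\[ Q_m(\alpha)=\big[\,J_\alpha(x)P(x)^m\,\big]_{x^0}. \]
The operators $p_a(\pt)$ commute with each other and with all $p_b(\alpha)$. So no ordering is needed, and only finitely many terms act non-trivially on a given vector. Note that $Q_0(\alpha)=0$. The goal of this section is the following.

\begin{prop}\label{prop:ward}
For all $m\geq1$ and $\alpha\in T$ we have $Q_m(\alpha)\,\Psi_\beta(Y,\I)=0$.
\end{prop}

\subsection{Cited results}
Let $N$ be the normal bundle of $S$. The degeneration of $Y$ to the normal cone of $S$ has special fiber $Y\cup_SR$, where $R=\BP(N\oplus\CO_S)$. The bundle $R$ is glued to $Y$ along a section $S_\infty$, and the limit of $S$ is the opposite section $S_0$. We write $\Mbar(R)$ for a space of connected stable maps to $R$ relative to $S_0\cup S_\infty$, and $\Mbar(R)^\sim$ for the corresponding space of maps to rubber. Besides the degeneration formula we use four facts.

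\begin{itemize}
\item[(A)] \emph{Localization} \cite{GV}. Virtual localization holds on $\Mbar(R)$ for the action of $\BC^*$ on the fibers of $R$. The degeneration of the target at $S_0$, or at $S_\infty$, contributes a moving line bundle to the virtual normal bundle.

\item[(B)] \emph{Rigidification} \cite[Sec.~1.5.3]{MP}. If $\ev$ is the evaluation at an interior marking, then $\ev^*[S_0]\cap[\Mbar(R)]^{\vir}$ pushes forward to $[\Mbar(R)^\sim]^{\vir}$.

\item[(C)] \emph{Double ramification} \cite{JPPZ}. Let $\DR$ be the pushforward of $[\Mbar(R)^\sim]^{\vir}$ to $\Mbar_{g,n'}(S,\beta')$, where both interior and relative markings are kept. Then $\DR$ is a sum, over stable graphs, of virtual classes of the corresponding strata, multiplied by polynomials in cotangent classes and in classes induced by $c_1(N)$. In genus $0$ it equals $[\Mbar_{0,n'}(S,\beta')]^{\vir}$.

\item[(D)] \emph{Cosections} \cite{LP,KL}. If $\beta'\neq0$, the class $[\Mbar_{g,n'}(S,\beta')]^{\vir}$ is supported on the maps with image in the canonical divisor $D$. In particular it vanishes if $D$ is empty.
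\end{itemize}

\subsection{The projective bundle}
A \emph{tube} is a cover of a fiber of $R$ by $\BP^1$, totally ramified over $S_0$ and $S_\infty$, with no interior marking. The invariant of degree $a$ tubes with relative insertions $\eta,\eta'$ is $\frac1a\int_S\eta\eta'$.

\begin{lemma}\label{lem:tube}
Consider a connected relative invariant of $R$ in which all interior insertions are descendents of classes pulled back from $S$. The invariant vanishes unless it is the invariant of tubes.
\end{lemma}

\begin{proof}
We may assume that the degree of the integrand equals the virtual dimension. We apply (A). The fixed points of $R$ lie on the relative divisors. Hence the part of a fixed map which lies in the unexpanded component $R$ is a union of tubes. If the target is not expanded, the map is a single tube.

Suppose the target is expanded. The logarithmic tangent bundle of $R$ restricted to a tube is trivial with trivial action, so the tubes have no moving deformations or obstructions. The virtual normal bundle therefore has rank $1$ or $2$, and the fixed locus has smaller virtual dimension than $\Mbar(R)$. All interior markings lie in the rubber. So the integrand restricts to a class which does not involve the equivariant parameter, and whose degree exceeds the virtual dimension of the fixed locus. The contribution is zero.
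\end{proof}

\begin{lemma}\label{lem:vertex}
Let $\alpha\in T$. Consider a connected relative invariant of $R$ with one interior insertion $\tau_m([S_0]\cdot\alpha)$ and with relative insertions $\eta_1,\dots,\eta_\ell$ along $S_0\cup S_\infty$. Assume any further interior insertions are descendents of pullbacks of classes $\iota^*\delta$ with $\delta\in H^{>0}(Y)$.

The invariant vanishes unless the genus is $0$, the curve class is a multiple of the fiber, there are no further interior insertions, and $\ell=m+2$. In this case it equals
\[ \int_S\alpha\,\eta_1\cdots\eta_{m+2}. \]
\end{lemma}

\begin{proof}
By (B) the invariant is an integral over $\Mbar(R)^\sim$. A component of the domain which covers a fiber has at least two special points other than interior markings. Hence the only components contracted by the maps
\[ \Mbar(R)\to\Mbar(R)^\sim\to\Mbar_{g,n'}(S,\beta') \]
are tubes, and the cotangent classes at interior markings are pulled back. The invariant is therefore an integral against $\ev^*(\alpha)\cap\DR$.

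Suppose $\beta'\neq0$. In every term of (C) some vertex has non-zero degree. By (D) the class of each such vertex is supported on maps to $D$. Since the graph is connected, the whole term is supported on maps to $D$. By condition (c) the restriction of $\alpha$ to $D$ is zero, so the invariant vanishes.

Suppose $\beta'=0$. Then $\Mbar_{g,n'}(S,0)=\Mbar_{g,n'}\times S$ has virtual class $e(\mathbb{E}^\vee\boxtimes T_S)$, where $\mathbb{E}$ is the Hodge bundle and $T_S$ is the tangent bundle. By (C) the class $\DR$ is a multiple of this Euler class. Since $\alpha\cdot K_S=0$,
\[ \alpha\cdot e(\mathbb{E}^\vee\boxtimes T_S)=\alpha\cdot\lambda_g^2, \]
which is zero for $g>0$ by Mumford's relation. By (b) and $b_1(S)=0$ we have $\alpha\cdot\iota^*\delta=0$ for all $\delta\in H^{>0}(Y)$, so there can be no further interior insertion. We are left with
\[ \int_{\Mbar_{0,\ell+1}}\psi_1^m\cdot\int_S\alpha\,\eta_1\cdots\eta_\ell. \]
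The first factor is $1$ if $\ell=m+2$ and is $0$ otherwise.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ward}}
Let $m\geq0$. Since $\iota_*\alpha=0$,
\[ \Psi_\beta\big(Y,\ \I\cdot\tau_m(\iota_*\alpha)\big)=0. \]
We compute the left side by degeneration to the normal cone. The classes $\delta_j$ are lifted to the total space by pullback from $Y$. The class $\iota_*\alpha$ is lifted by pushing $\alpha$ forward from the strict transform of $S\times\mathbb{A}^1$. This lift restricts to $0$ on the component $Y$ and to $[S_0]\cdot\alpha$ on $R$.

By Lemmas~\ref{lem:tube} and~\ref{lem:vertex}, all of $\I$ and all of the class $\beta$ stay on $Y$. The curve in $R$ consists of tubes and one rational component with $m+2$ contact points. The factor $1/a$ of a tube cancels the gluing multiplicity $a$, so tubes act as the identity. Consider a contact point of the rational component of order $a$ with insertion $\gamma_i$. If it lies on $S_\infty$ it acts on the state of $Y$ by $p_a(\gamma^i)$, which includes the gluing multiplicity. If it lies on $S_0$ it acts by $p_{-a}(\gamma^i)$. We obtain
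\[
0=\frac{u^m}{(m+2)!}\sum_{\substack{a_1+\dots+a_{m+2}=0\\ i_1,\dots,i_{m+2}}}
\Big(\int_S\alpha\,\gamma_{i_1}\cdots\gamma_{i_{m+2}}\Big)
:\!p_{a_1}(\gamma^{i_1})\cdots p_{a_{m+2}}(\gamma^{i_{m+2}})\!:\,\Psi_\beta(Y,\I).
\]
The integral vanishes unless one of the $\gamma_{i_j}$ lies in $H^2(S)$ and the others lie in $H^0(S)$. The class dual to $\1$ is $\pt$. So the operator above equals
\[ \frac{u^m}{(m+1)!}\,Q_{m+1}(\alpha), \]
and the proposition follows. \qed

\section{The common kernel}\label{sec:kernel}

\subsection{Overview}
The operators $Q_m(\alpha)$ act only on the factor $\CF(W)$. In this section $T$ may be any non-degenerate quadratic space of dimension at least $2$. Let
\[ \mathcal{K}=\bigcap_{m\geq1,\ \alpha\in T}\operatorname{Ker}Q_m(\alpha)\ \subset\ \CF(W). \]

\begin{prop}\label{prop:kernel}
The vectors
\begin{equation}\label{basis}
b_{-a_1}(\pt)\cdots b_{-a_w}(\pt)\,L_{-\nu}\,\vac,\qquad w\geq0,\quad a_1\geq\dots\geq a_w\geq1,
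\end{equation}
form a basis of $\mathcal{K}$. In particular $\mathcal{K}=\bigoplus_{w\geq0}\CV_w$.
\end{prop}

The statement is unaffected by extension of scalars, so we work over $\BC$. One inclusion is a commutator calculation. For the other we view $\CF(W)$ as the ring of functions on a space of arcs, on which the leading terms of the $Q_m(\alpha)$ act by position-dependent rotations.

\subsection{Commutators}
\begin{lemma}\label{lem:comm}
The vectors \eqref{basis} lie in $\mathcal{K}$.
\end{lemma}

\begin{proof}
Every term of $Q_m(\alpha)$ is a product of commuting operators, one of which kills $\vac$. So $\vac\in\mathcal{K}$. The $b_a(\pt)$ commute with all $Q_m(\alpha)$ and hence preserve $\mathcal{K}$. It remains to show that the $L_n$ preserve $\mathcal{K}$.

Write $\theta=x\frac{d}{dx}$. From $[L_n,b_a(v)]=-a\,b_{a+n}(v)$ and $P=\sum_{a\neq0}a^{-1}b_a(\pt)x^{-a}$ we get
\[ [L_n,J_\alpha]=\theta(x^nJ_\alpha),\qquad
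[L_n,P]=-\sum_{a\neq0}b_{a+n}(\pt)x^{-a}=x^n\,\theta P+b_n(\pt). \]
Therefore
\[ [L_n,J_\alpha P^m]=\theta\big(x^nJ_\alpha P^m\big)+m\,b_n(\pt)\,J_\alpha P^{m-1}. \]
The first term on the right has no constant coefficient, so
\[ [L_n,Q_m(\alpha)]=m\,b_n(\pt)\,Q_{m-1}(\alpha). \qedhere \]
\end{proof}

\subsection{Arcs}\label{sec:arcs}
The space $\CF(W)$ is the polynomial ring in the creation operators. We identify it with the ring of polynomial functions of an arc $Z(x)\in W[[x]]$ by
\[ b_{-a}(v)=\big[\,(v,Z(x))\,\big]_{x^{a-1}},\qquad a>0. \]
The annihilation operator $b_a(v)$ becomes the derivative in the direction $a\,x^{a-1}v$. The \emph{symbol} of a non-zero polynomial is its homogeneous part of highest degree.

Write $Z=-s\cdot\1+Z_T+r\cdot\pt$ with $s,r\in\BC[[x]]$ and $Z_T\in T[[x]]$. Then
\[ s=(\pt,Z)=\sum_{j\geq0}s_jx^j,\qquad\text{and we set}\qquad t=(Z,Z)=(Z_T,Z_T)+2sr=\sum_{j\geq0}t_jx^j. \]
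Choose isotropic vectors $e,e'\in T$ with $(e,e')=1$. The map $Z\mapsto(s,t)$ has the polynomial section
\begin{equation}\label{section}
Z(s,t)=-s\cdot\1+e+\tfrac12\,t\,e'.
\end{equation}
In particular the functions $s_j$ and $t_j$ are algebraically independent.

For $n\geq2$ the operator $L_{-n}$ is multiplication by $\frac12t_{n-2}$ plus terms which do not raise the degree. Hence the symbol of the vector \eqref{basis} is
\begin{equation}\label{symbol}
\prod_is_{a_i-1}\cdot\prod_j\tfrac12\,t_{\nu_j-2}.
\end{equation}
It follows that the vectors \eqref{basis} are linearly independent.

\begin{lemma}\label{lem:symbol}
The symbol of every non-zero element of $\mathcal{K}$ is a polynomial in the $s_j$ and $t_j$.
\end{lemma}

\begin{proof}
Let $f$ be such a symbol. A term of $Q_m(\alpha)$ with $i\geq1$ annihilation operators raises the degree by $m+1-2i$. So $f$ is killed by the sum $D_m(\alpha)$ of the terms with $i=1$, which is a vector field on the space of arcs.

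We compute this vector field. Let $\sigma(x)=\int_0^xs$. The creation parts of $P$ and $J_\alpha$ are $-\sigma$ and $x\,(\alpha,Z)$. Hence
\[
D_m(\alpha)=\sum_{a>0}\big[(-\sigma)^m\big]_{x^a}\,b_a(\alpha)
+\sum_{a>0}\big[m(-\sigma)^{m-1}x\,(\alpha,Z)\big]_{x^a}\,\frac{b_a(\pt)}{a}.
\]
This is the derivative in the direction
\[ \delta Z=m\,(-\sigma)^{m-1}\Big((\alpha,Z)\,\pt-(\pt,Z)\,\alpha\Big). \]
We read off
\begin{equation}\label{variation}
\delta s=0,\qquad\delta t=2(Z,\delta Z)=0,\qquad\delta Z_T=-m\,(-\sigma)^{m-1}s\,\alpha.
\end{equation}

Choose $K$ such that $f$ depends only on $Z$ modulo $x^K$, and truncate all series at this order. On the open set where $s_0\neq0$ we can solve for $r$, so $(s,t,Z_T)$ are coordinates there. At a point of this set the series $\sigma^{m-1}s$ vanishes to order exactly $m-1$. These series, for $1\leq m\leq K$, form a basis of $\BC[x]/(x^K)$. By \eqref{variation} the vector fields $D_m(\alpha)$ therefore span all the $Z_T$-directions. So on this open set $f$ depends only on $(s,t)$, and
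\[ f(Z)=f\big(Z(s,t)\big) \]
with $Z(s,t)$ as in \eqref{section}. Both sides are polynomials in $Z$, so the equality holds everywhere. The right side is a polynomial in the $s_j$ and $t_j$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:kernel}}
We have seen that the vectors \eqref{basis} lie in $\mathcal{K}$ and are linearly independent. Let $v\in\mathcal{K}$ be non-zero of degree $d$. The $s_j$ and $t_j$ are homogeneous. So by Lemma~\ref{lem:symbol} the symbol of $v$ is a linear combination of monomials \eqref{symbol} of degree $d$. Subtracting the same combination of the vectors \eqref{basis} leaves an element of $\mathcal{K}$ which is zero or has smaller degree. We conclude by induction on $d$. \qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
By Propositions~\ref{prop:ward} and~\ref{prop:kernel}, every $u$-coefficient of $\Psi_\beta(Y,\I)$ lies in $\CF(\Lambda)\otimes\bigoplus_{w'}\CV_{w'}$. The $L_n$ preserve the weight, so $\CF(\Lambda)\otimes\CV_{w'}$ has weight $w'$. The state has weight $w$. \qed

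\subsection{Proof of Corollary~\ref{cor:K3}}
We have $H^3(\CO_Y)=H^0(K_Y)^\vee=0$. The sequence
\[ 0\to K_Y\to\CO_Y\to\CO_S\to0 \]
then shows that $H^2(\CO_S)\to H^3(K_Y)$ is a surjection of one-dimensional spaces. Hence $H^2(\CO_Y)\to H^2(\CO_S)$ is zero, and $\Lambda$ consists of classes of type $(1,1)$. Since $\Lambda$ contains an ample class, it is non-degenerate by the Hodge index theorem. Its complement $T=\operatorname{Ker}\iota_*$ has dimension $22-\rho\geq2$ and is admissible. The weight \eqref{weight} is zero, and Theorem~\ref{thm:main} applies. \qed

The same argument applies to the span of the images of $H^2(Y_1)$ and $H^2(Y_2)$ in a Tyurin degeneration.

\subsection{Proof of Theorem~\ref{thm:degen}}
The gluing form pairs weight $w$ with weight $-w$. By Theorem~\ref{thm:main} states of negative weight vanish, so only states of weight zero contribute. The expansions exist and are unique by Proposition~\ref{prop:kernel}.

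Let $\epsilon$ be the involution of $W$ which is $+1$ on $T$ and $-1$ on $U=H^0(S)\oplus H^4(S)$. By \eqref{rescale} the adjoint of $b_a(v)$ under the gluing form is $b_{-a}(\epsilon v)$. Since $\epsilon$ preserves the Mukai pairing, $L_n$ is adjoint to $L_{-n}$. Hence
\begin{equation}\label{gram}
\langle L_{-\nu}\vac,L_{-\nu'}\vac\rangle=G_{\nu\nu'}(c).
\end{equation}
The gluing form on $\CF(\Lambda)\otimes\CF(W)$ is the product of the forms on the factors. This gives the formula for $\langle\Psi_1,\Psi_2\rangle$.

Let $\operatorname{pr}:\CF\to\CF(\Lambda)\otimes\CF(U)$ be the map which sets the creation operators of $T$ to zero. The coefficients of $\operatorname{pr}(\Psi_i)$ are the invariants with relative insertions in $\Lambda\oplus U$. Write $L_n=L^U_n+L_n^T$. For $n>0$ the operator $L^T_{-n}$ raises the level in $\CF(T)$, so $\operatorname{pr}\circ L_{-n}=L^U_{-n}\circ\operatorname{pr}$. Therefore
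\[ \operatorname{pr}(\Psi_i)=\sum_\nu\phi_{i,\nu}\otimes L^U_{-\nu}\vac. \]
The vectors $L^U_{-\nu}\vac$ do not depend on $T$. Their symbols are distinct monomials in the coefficients of the series $sr$ of Section~\ref{sec:arcs}. These coefficients are algebraically independent, as we see by setting $s=1$. So the $L^U_{-\nu}\vac$ are linearly independent, and the last equation determines the $\phi_{i,\nu}$. \qed

\subsection{Proof of Theorem~\ref{thm:pos}}
By (b) the space $\Lambda$ contains $\iota^*H^2(Y)$, so it is indeed spanned by an ample class $h$. Since $h\cdot h>0$, the gluing form is positive definite on $\CF(\Lambda)$.

By \eqref{gram} the form on $\CV_0$ depends only on the integer $c$. We may therefore compute it in the Fock space of $\BQ^c$ with the Euclidean pairing. That Fock space is positive definite. The vectors $L_{-\nu}\vac$ are linearly independent in it, because $\BQ^c$ and $W$ become isometric over $\BC$. So $G(c)$ is positive definite, and so is the form on $\CF(\Lambda)\otimes\CV_0$.

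A positive definite rational form is diagonalizable with positive entries. Hence it remains positive definite over the ordered field $\BQ((u))$, and the Cauchy--Schwarz inequality holds. For the last claim we apply this inequality to $\Psi$ and $v=p_{-1}(h)^k\vac$, using
\[ \langle v,v\rangle=k!\,(h\cdot h)^k,\qquad\langle v,\Psi\rangle=\big\langle\,\I\,|\,(1,h),\dots,(1,h)\big\rangle_\beta. \]
This completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:double}}
Let $\mathcal{C}$ be a family of plane conics with non-singular total space which degenerates to a pair of lines. Let $\CX\subset F\times\mathcal{C}$ be a general member of $|{-K_F}\boxtimes\CO(1)|$. By Bertini's theorem $\CX$ is a non-singular degeneration of a double $X$ to $Y_1\cup_SY_2$. Here $Y_1$ and $Y_2$ are the total spaces of two anticanonical pencils on $F$ with a common member $S$.

The pairs $(Y_i,S)$ are deformation equivalent with $S$ held fixed, so they have the same states. By the Lefschetz theorem the second homology groups of $X$ and $Y_i$ agree with that of $F\times\BP^1$. So $\rho=1$, and \eqref{degen} becomes
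\[ \Z_{d,k}(X)=\sum_{d_1+d_2=d}\big\langle\Psi_{(d_1,k)}(Y),\Psi_{(d_2,k)}(Y)\big\rangle. \]
By Corollary~\ref{cor:K3} both states can be expanded in the basis $e_i$, and by Theorem~\ref{thm:pos} the $e_i$ have positive norm. \qed

\subsection{Proof of Theorem~\ref{thm:hilb}}
Li, Qin and Wang \cite[Thm.~4.6]{LQW} express cup product with the degree $2m+2$ part of $\pi_{1*}(\operatorname{ch}(\CO_{\mathcal{Z}})\cdot\pi_2^*(\alpha\cdot\operatorname{td}_S))$ in terms of the Nakajima operators $\mathfrak{a}_a$. The result is
\[ -\frac{1}{(m+2)!}\sum_{a_1+\dots+a_{m+2}=0}:\!\mathfrak{a}_{a_1}\cdots\mathfrak{a}_{a_{m+2}}\!:(\Delta_*\alpha) \]
plus terms linear in $K_S\alpha$, $K_S^2\alpha$ and $c_2(S)\alpha$. Here $\Delta$ is the small diagonal. For $\alpha\in T$ the additional terms vanish, $\alpha\cdot\operatorname{td}_S=\alpha$, and
\[ \Delta_*\alpha=\sum\pt\otimes\dots\otimes\alpha\otimes\dots\otimes\pt. \]
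So the operator is a non-zero multiple of $Q_{m+1}(\alpha)$. The group $H^{2k+2w}(S^{[k]})$ is the part of the Fock space of level $k$ and weight $w$. The claim follows from Proposition~\ref{prop:kernel}. \qed

\section{Examples}\label{sec:examples}

\subsection{Overview}
Let $S\subset\BP^3$ be a general surface of degree $4$ or $5$, let $T$ be its primitive cohomology, and let $\beta$ be the class of a line. An invariant with $\ell$ contact points has leading term of order $u^{\ell-2}$, and this term counts lines. We compare Theorem~\ref{thm:main} with these counts. The comparison is a check and is not used in the proofs. We need the formula
\begin{equation}\label{Ln}
L_{-n}\vac=-\sum_{a+b=n}\frac ab\,p_{-a}(\pt)\,p_{-b}(\1)\,\vac+\frac12\sum_{a+b=n}\sum_ip_{-a}(\alpha_i)\,p_{-b}(\alpha^i)\,\vac,
\end{equation}
where $a,b>0$ and $\{\alpha_i\},\{\alpha^i\}$ are dual bases of $T$.

\subsection{The quartic}
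The state has level $4$ and weight $0$. Its component along the vacuum of $\CF(\Lambda)$ is
\[ A\,L_{-4}\vac+B\,L_{-2}^2\vac. \]
The coefficient $B$ is a multiple of an invariant with four contact points, so it is divisible by $u^2$. Let $N(a|b)$ be the genus $0$ invariant with relative conditions $(a,\1),(b,\pt)$. By \eqref{Ln},
\[ N(3|1):N(2|2):N(1|3)\ =\ 9:3:1. \]

Fix a general point $y\in S$. There are two asymptotic lines at $y$, so $N(1|3)=2$. The tangent plane section at $y$ has geometric genus $2$, and projection from $y$ makes it a double cover of $\BP^1$, so $N(2|2)=6$. Finally $N(3|1)$ is the number $\kappa$ of cusps of the branch curve of the triple cover $\operatorname{Bl}_yS\to\BP^2$. The ramification curve has Euler characteristic $-34$. Hence $25=9+34-\kappa$ and $\kappa=18$. The numbers $18,6,2$ are in the predicted ratio.

\subsection{The quintic surface}
The state has level $5$ and weight $1$. Let $N(a,a'|b)$ be the genus $0$ invariant with relative conditions $(a,\1),(a',\1),(b,\pt)$. At order $u$ only the vectors $p_{-a}(\pt)L_{a-5}\vac$ with $a=1,2,3$ contribute to these invariants. If their coefficients are $-B_a$, then \eqref{Ln} gives
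\[ N(a,a'|b)=\frac{a'B_a+aB_{a'}}{b}. \]
Eliminating $B_1$ and $B_2$ we find
\begin{equation}\label{quintic}
N(2,2|1)=8\,N(2,1|2)-12\,N(1,1|3).
\end{equation}

Each of the two asymptotic lines at $y$ has two orderings of its residual points, so $N(1,1|3)=4$. The tangent plane section has geometric genus $5$ and projects from $y$ with degree $3$, so $N(2,1|2)=14$. The branch curve of $\operatorname{Bl}_yS\to\BP^2$ has degree $18$, geometric genus $50$ and $54$ cusps. It therefore has $136-50-54=32$ nodes, and $N(2,2|1)=64$. Since $64=8\cdot14-12\cdot4$, relation \eqref{quintic} holds.

\end{document}
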